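\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3.5cm,right=3.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\CH}{\mathrm{CH}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\OO}{\mathcal O}

\begin{document}
\title[The Artin--Mumford criterion in characteristic two]{A short proof of the Artin--Mumford criterion in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

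\begin{abstract}
We give a short proof of the irrationality criterion of Ambrosi and Ancona for conic bundles in characteristic two, in its full generality. The original argument goes through torsion in crystalline cohomology. Ours works with Chow groups and the Zariski cohomology of one-forms: it exhibits a numerically trivial one-cycle which is not divisible by two, and shows that a stably rational variety has no such cycle.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection*{Irrationality of conic bundles in characteristic two}
A variety is stably rational if its product with some projective space is rational. Artin and Mumford \cite{AM} discovered that, away from characteristic two, a disconnected discriminant can prevent a conic bundle from having this property. In characteristic two, a criterion for conic bundle threefolds in terms of Brauer groups was given in \cite{ABBBconic}. Ambrosi and Ancona then found the following geometric one, which is the subject of this note.

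\begin{theorem}[{\cite[Theorem 1.2]{AA}}]\label{thm:intro}
Let $X$ and $B$ be smooth proper connected varieties over an algebraically closed field $k$ of characteristic $2$, and let $f:X\to B$ be a flat conic bundle whose generic fiber is smooth. Suppose that:
\begin{enumerate}
\item the discriminant of $f$ is not connected;
\item nonreduced fibers occur over at least two of its connected components;
\item $\HH^2(B,\Omega^1_{B/k})=0$.
\end{enumerate}
Then $X$ is not stably rational.
\end{theorem}

In fact $X$ has no decomposition of the diagonal, and one can also allow components over which the fibers are reduced \cite[Theorem 7.10]{AA}. This stronger form is the one needed for the degeneration method of \cite{Voisin,CTP}, and it is the one we prove (Theorem \ref{thm:main}).

\subsection*{A proof by one-cycles}
Choose double lines $2\ell_1$ and $2\ell_2$ over two different connected components of the discriminant, and put $z=[\ell_1]-[\ell_2]\in\CH_1(X)$. The proof consists of three observations.
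\begin{enumerate}
\item[(a)] The cycle $z$ is numerically trivial, because $2z$ is a difference of two fibers.
\item[(b)] The cycle $z$ is not divisible by $2$. Indeed, Mayer--Vietoris gives a class in $\HH^1(X,\Omega^1_{X/k})$ which has degree $1$ on $\ell_1$ and degree $0$ on $\ell_2$.
\item[(c)] On a smooth proper variety with a decomposition of the diagonal, every numerically trivial one-cycle is divisible by $2$. This comes from the divisibility of Jacobians.
\end{enumerate}

\subsection*{Comparison between the two proofs}
The cycle $z$ and observation (a) are taken from \cite[Section 5]{AA}, which follows \cite{AM}. So is the idea of detecting $z$ by a class which behaves like a hyperplane section near one component of the discriminant and like zero near the others. The simplifications are the following.

The main one is the passage from $z$ to irrationality. In \cite{AA}, Hodge and de Rham cohomology are compared through the Cartier isomorphism, under auxiliary vanishing assumptions, to show that $z$ has a nonzero crystalline class. Crystalline duality turns this into torsion in $\HH^3_{\crys}(X)$ (on this invariant see also \cite{PV}). That torsion is shown to be an obstruction by combining a theorem of Ambrosi and Valloni \cite{AV} with three vanishing theorems, for global differential forms \cite{Totaro}, for the Brauer group \cite{ABBB} and for $\HH^i(X,\OO_X)$ \cite{CR}. All of this is replaced here by (c), whose proof takes half a page.

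The second one concerns (b). The construction in \cite{AA} requires a study of the direct images of absolute and relative one-forms across the singular fibers \cite[Section 4]{AA}. By gluing cohomology classes instead of sections of a direct image, we need to compute only where $f$ is smooth.

The principle behind (c) is well known: a correspondence supported over a divisor acts on one-cycles through the zero-cycles of that divisor. It is an instance of the method of Bloch and Srinivas \cite{BS}. See \cite{VoisinNotes} for birational invariants built from one-cycles over $\mathbb C$, and \cite{Tian} for the argument by correspondences with coefficients prime to the characteristic. One usually works on a smooth model of the divisor, which is not available here, and we use flattening instead. On the complex Artin--Mumford double solid, curves that are numerically but not algebraically equivalent are studied in \cite{Okamura}.

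\subsection*{Organization of the paper}
After fixing conventions in Section 2, we state the general criterion and check (a) in Section 3. Sections 4 and 5 prove (b) and (c), independently of each other. Section 6, which is not needed for the criterion, recovers the crystalline torsion found in \cite{AA}. No result of \cite{AA} is used.

\section{Notation and conventions}
\begin{enumerate}
\item The ground field $k$ is algebraically closed. Varieties are integral separated $k$-schemes of finite type, and points are closed points. Proper varieties are not assumed to be projective.
\item Sheaf cohomology is taken in the Zariski topology. We write $\Omega^1_V$ for $\Omega^1_{V/k}$, and $c_1:\mathrm{Pic}(V)\to\HH^1(V,\Omega^1_V)$ for the homomorphism induced by $d\log$.
\item A flat conic bundle $f:X\to B$ is embedded in the projective bundle of a rank $3$ vector bundle on $B$, so that each fiber $X_p$ is a plane conic. We denote by $\OO_X(1)$ the relative hyperplane bundle. For $U\subset B$ we put $X_U=f^{-1}(U)$.
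\item The discriminant $\Delta\subset B$ is the closed subset over which the fibers are singular. A singular fiber is either a \emph{cross} (two distinct lines) or a \emph{double line}.
\item Chow groups have integral coefficients. A one-cycle on a proper variety is \emph{numerically trivial} if every line bundle has degree zero on it. An element of an abelian group $M$ is \emph{divisible} if it lies in $nM$ for all $n\geq1$.
\end{enumerate}

\section{Half fibers and the Artin--Mumford criterion}
This section states the criterion in general and deduces it from the results of the next two sections. Here and in Section 4, $k$ has characteristic $2$ and $f:X\to B$ is a flat conic bundle between smooth proper varieties, with smooth generic fiber.

\begin{definition}\label{def:AM}
A connected component $D$ of $\Delta$ is \emph{Artin--Mumford} in either of the following cases.
\begin{enumerate}
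\item Some fiber over $D$ is a double line.
\item Every fiber over $D$ is a cross, and the double cover $\widetilde D\to D$ parametrizing the lines in these crosses is connected.
\end{enumerate}
A \emph{half fiber} over $D$ is the reduced line underlying a double line in case (1), and any line in a fiber over $D$ in case (2).
\end{definition}

\begin{remark}
These notions come from \cite[Definitions 5.1 and 5.4]{AA}. There the nontriviality of the double cover is expressed by saying that $X_D\to D$ is not a product; see the proof of \cite[Lemma 5.7]{AA}. In case (2), $D$ is also assumed there to be smooth, which we do not need.
\end{remark}

\begin{theorem}\label{thm:main}
Suppose that two distinct connected components of $\Delta$ are Artin--Mumford and that $\HH^2(B,\Omega^1_B)=0$. Then $X$ has no decomposition of the diagonal \textup{(}Definition \ref{def:diag}\textup{)}. In particular, $X$ is not stably rational.
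\end{theorem}

\begin{proof}
Let $\ell_1,\ell_2$ be half fibers over the two components and let $z=[\ell_1]-[\ell_2]$. By Lemma \ref{lem:num}, $z$ is numerically trivial. By Proposition \ref{prop:odd}, $z\notin2\CH_1(X)$. Proposition \ref{prop:div} then rules out a decomposition of the diagonal.
\end{proof}

Theorem \ref{thm:intro} is the case where both components are of type (1).

\begin{lemma}\label{lem:num}
Let $z=[\ell_1]-[\ell_2]$ be a difference of half fibers. Then $2z$ is algebraically equivalent to zero. In particular, $z$ is numerically trivial.
\end{lemma}

\begin{proof}
The members of a flat family of curves in $X$ with connected base are algebraically equivalent. This applies to the fibers of $f$, so it suffices to show that $2[\ell_i]$ is algebraically equivalent to a fiber. In case (1) it is the cycle of a fiber. In case (2) the two lines of the cross containing $\ell_i$ belong to the flat family parametrized by the connected scheme $\widetilde D$, so their sum is algebraically equivalent to $2[\ell_i]$.
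\end{proof}

\section{Cohomology of one-forms on conic bundles}
The aim of this section is to show that lines over different connected components of $\Delta$ are distinct in $\CH_1(X)/2$. We first recall how a class in $\HH^1(\Omega^1)$ is evaluated on one-cycles.

\subsection*{The degree on a one-cycle}
For a smooth proper curve $C$, the trace map of Serre duality is an isomorphism $\int_C:\HH^1(C,\Omega^1_C)\to k$, and $\int_Cc_1(\mathcal L)$ is the image of $\deg\mathcal L$ in $k$. Let $V$ be a proper variety and $\beta\in\HH^1(V,\Omega^1_V)$. For an integral curve $C\subset V$ with normalization $\nu:\widetilde C\to V$, put
\[
\deg_\beta(C)=\int_{\widetilde C}\nu^*\beta\in k,
\]
and extend this additively to one-cycles. The next lemma is a standard property of cycle classes in Hodge cohomology; we include a proof.

\begin{lemma}\label{lem:degree}
The map $\deg_\beta$ induces a homomorphism $\CH_1(V)\to k$.
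\end{lemma}

\begin{proof}
Pulling back along a map of degree $n$ between smooth proper curves multiplies the trace by $n$, as one sees on the generator $c_1(\OO(p))$. Pulling back along a constant map gives zero. Hence $\deg_\beta\circ\,u_*=\deg_{u^*\beta}$ for every morphism $u$ from a proper variety to $V$.

We must show that $\deg_\beta(\operatorname{div}\varphi)=0$ for a nonzero rational function $\varphi$ on an integral surface in $V$. By the formula just proved and resolution of singularities for surfaces \cite{Lipman} and for curves on them, we may assume that $V$ is a smooth projective surface and that $\operatorname{div}\varphi=\sum n_iC_i$ with each $C_i$ smooth. Under Serre duality, the class of $C_i$ is $c_1(\OO_V(C_i))$ \cite[III, Exercise 7.4]{Hartshorne}, that is,
\[
\deg_\beta(C_i)=\int_V\beta\cup c_1(\OO_V(C_i)).
\]
The result follows because $\OO_V(\sum n_iC_i)$ is trivial.
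\end{proof}

\subsection*{Cutting off the hyperplane class}
Put $h=c_1(\OO_X(1))\in\HH^1(X,\Omega^1_X)$ and $U=B\setminus\Delta$.

\begin{lemma}\label{lem:smooth}
There is a class $w\in\HH^1(U,\Omega^1_U)$ such that $h|_{X_U}=f^*w$.
\end{lemma}

\begin{proof}
Write $g:Y\to U$ for the restriction of $f$ to $Y=X_U$. It is smooth with fibers $\mathbb P^1$. By cohomology and base change \cite[\S5]{Mumford},
\[
g_*\OO_Y=\OO_U,\qquad R^1g_*\OO_Y=0,\qquad g_*\Omega^1_{Y/U}=0,
\]
and $R^1g_*\Omega^1_{Y/U}$ is a line bundle with fiber $\HH^1(X_p,\Omega^1_{X_p})$ at $p$. By the projection formula and the Leray spectral sequence, taking $\HH^1$ in
\[
0\to g^*\Omega^1_U\to\Omega^1_Y\to\Omega^1_{Y/U}\to0
\]
therefore gives an exact sequence
\[
\HH^1(U,\Omega^1_U)\xrightarrow{\ g^*\ }\HH^1(Y,\Omega^1_Y)\longrightarrow\HH^0(U,R^1g_*\Omega^1_{Y/U}).
\]
The image of $h|_Y$ on the right is a section whose value at $p$ is $h|_{X_p}$. A conic has degree $2$, so $\int_{X_p}h=2=0$ in $k$. Thus the section vanishes at every point, and it is zero because $U$ is reduced.
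\end{proof}

\begin{proposition}\label{prop:odd}
Suppose that $\HH^2(B,\Omega^1_B)=0$. Let $\ell_1,\ell_2$ be lines contained in fibers over distinct connected components of $\Delta$. Then there is a class $\beta\in\HH^1(X,\Omega^1_X)$ with
\[
\deg_\beta(\ell_1)=1\quad\text{and}\quad\deg_\beta(\ell_2)=0.
\]
In particular, $[\ell_1]-[\ell_2]\notin2\CH_1(X)$.
\end{proposition}

\begin{proof}
Let $D$ be the connected component of $\Delta$ containing the point $f(\ell_1)$. The open sets $U_1=B\setminus(\Delta\setminus D)$ and $U_2=B\setminus D$ cover $B$, their intersection is $U$, and $\ell_i\subset X_{U_i}$. The Mayer--Vietoris sequence
\[
\HH^1(U_1,\Omega^1_B)\oplus\HH^1(U_2,\Omega^1_B)\to\HH^1(U,\Omega^1_B)\to\HH^2(B,\Omega^1_B)=0
\]
lets us write the class of Lemma \ref{lem:smooth} as $w=w_1|_U+w_2|_U$, with $w_i\in\HH^1(U_i,\Omega^1_B)$. The two classes
\[
h-f^*w_1\in\HH^1(X_{U_1},\Omega^1_X)\qquad\text{and}\qquad f^*w_2\in\HH^1(X_{U_2},\Omega^1_X)
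\]
then agree on $X_U$. By Mayer--Vietoris on $X$, they are the restrictions of a class $\beta\in\HH^1(X,\Omega^1_X)$.

Since $f$ contracts $\ell_i$, the class $f^*w_i$ pulls back to zero on $\ell_i$. Hence $\deg_\beta(\ell_1)=\int_{\ell_1}h=1$ and $\deg_\beta(\ell_2)=0$. Finally, the homomorphism $\deg_\beta:\CH_1(X)\to k$ of Lemma \ref{lem:degree} vanishes on $2\CH_1(X)$, but not on $[\ell_1]-[\ell_2]$.
\end{proof}

\section{One-cycles and the decomposition of the diagonal}
This section proves the obstruction used in Theorem \ref{thm:main}. The characteristic of $k$ is now arbitrary, and $X$ is any smooth proper variety of dimension $d$.

\begin{definition}\label{def:diag}
A \emph{decomposition of the diagonal} of $X$ is an equality
\begin{equation}\label{eq:diag}
[\Delta_X]=[X\times x]+\sum n_j[Z_j]\quad\text{in }\CH_d(X\times X),
\end{equation}
where $x\in X$ is a point, the $n_j$ are integers, and the $Z_j$ are closed subvarieties which do not dominate the first factor.
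\end{definition}

If $X$ is stably rational, it has a decomposition of the diagonal; see \cite[Example 16.1.11]{Fulton} and \cite[Proposition 1.4 and Lemme 1.5]{CTP}.

\begin{proposition}\label{prop:div}
If $X$ has a decomposition of the diagonal, then every numerically trivial class $z\in\CH_1(X)$ is divisible.
\end{proposition}

The proof uses three classical facts.
\begin{enumerate}
\item[(i)] \emph{Intersection with $z$.} For every variety $V$ over $X$, possibly singular, there is a homomorphism
\[
z\cap-:\CH_m(V)\to\CH_{m+1-d}(V),\qquad z\cap\gamma=\delta^!(\gamma\times z),
\]
where $\delta^!$ is the refined Gysin map of the diagonal of $X$. It commutes with proper pushforward and flat pullback along morphisms over $X$, and for $V=X$ it is the intersection product with $z$ \cite[Theorem 6.2 and \S8.1]{Fulton}.
\item[(ii)] \emph{Flattening.} Given a surjection $Z\to W$ of proper varieties, there are birational morphisms of proper varieties $Z'\to Z$ and $W'\to W$ such that the induced map $Z'\to W'$ is a flat morphism \cite[Premi\`ere partie, Th\'eor\`eme 5.2.2]{RG}.
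\item[(iii)] \emph{Zero-cycles.} On a proper variety $V$, possibly singular, every class of degree zero in $\CH_0(V)$ is divisible. Indeed, any two points of $V$ lie on an integral curve, and the group of points of the Jacobian of its normalization is divisible \cite[\S6]{Mumford}.
\end{enumerate}

\begin{proof}[Proof of Proposition \ref{prop:div}]
View $X\times X$ as a variety over $X$ by the first projection, and apply the homomorphism $\Gamma\mapsto\pr_{2*}(z\cap\Gamma)$ to \eqref{eq:diag}. The diagonal gives $z$. The term $[X\times x]$ gives zero, since the result is a one-cycle supported on $x$. So it suffices to show that $\pr_{2*}(z\cap[Z])$ is divisible when $Z$ is one of the $Z_j$.

Let $W=\pr_1(Z)$, so that $\dim W\leq d-1$. Choose a flattening $g:Z'\to W'$ of $Z\to W$ as in (ii), and let $q:Z'\to X$ be the morphism induced by $\pr_2$. The class $[Z']=g^*[W']$ pushes forward to $[Z]$, so (i) gives
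\[
\pr_{2*}(z\cap[Z])=q_*(z\cap[Z'])=q_*g^*(z\cap[W']).
\]
If $\dim W<d-1$, then $z\cap[W']$ has negative dimension and vanishes. If $W$ is a divisor, then $z\cap[W']$ is a zero-cycle on $W'$ whose pushforward to $X$ is $z\cdot[W]$. It has degree zero because $z$ is numerically trivial. It is therefore divisible by (iii), and so is its image under $q_*g^*$.
\end{proof}

This completes the proof of Theorems \ref{thm:main} and \ref{thm:intro}.

\section{Torsion in crystalline cohomology}
On the way to their criterion, Ambrosi and Ancona prove a statement on crystalline torsion \cite[Theorem 5.2]{AA}. Although we have bypassed it, it can be recovered from the class $\beta$, under fewer vanishing assumptions.

As in \cite{AA}, we use the cycle class map $\cl:\CH_1(X)\to\HH^{2d-2}_{\crys}(X)$ to integral crystalline cohomology, where $d=\dim X$ (see \cite{Berthelot,Gros}). For a smooth curve $C\subset X$, the image of $\cl(C)$ in de Rham cohomology pairs with $b\in\HH^2_{\dR}(X)$ to give the trace of $b|_C$.

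\begin{corollary}
In the situation of Theorem \ref{thm:main}, suppose also that $\HH^i(B,\OO_B)=0$ for $i=2,3$. Let $\ell_1,\ell_2$ be half fibers over the two components. Then $\cl(\ell_1)-\cl(\ell_2)$ has order exactly $2$.
\end{corollary}

\begin{proof}
Put $z=[\ell_1]-[\ell_2]$. By Lemma \ref{lem:num}, $2z$ is algebraically trivial, hence divisible by (iii) applied to the parameter curves. As $\HH^{2d-2}_{\crys}(X)$ is finitely generated over the Witt vectors of $k$, we get $2\cl(z)=0$. It remains to find $b\in\HH^2_{\dR}(X)$ with $b|_{\ell_1}\neq0$ and $b|_{\ell_2}=0$.

Let $\mathcal B^1\subset\mathcal Z^1$ be the sheaves of exact and closed one-forms. On any smooth variety, Frobenius and the Cartier operator \cite[Theorem 7.2]{Katz} give functorial exact sequences of abelian sheaves
\[
0\to\OO\xrightarrow{F}\OO\xrightarrow{d}\mathcal B^1\to0,\qquad
0\to\mathcal B^1\to\mathcal Z^1\xrightarrow{\mathsf C}\Omega^1\to0.
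\]
Every plane conic has $h^0(\OO)=1$ and $h^1(\OO)=0$, so $\HH^i(X,\OO_X)=\HH^i(B,\OO_B)$. Thus $\HH^2(X,\mathcal B^1)=0$, and the class $\beta$ of Proposition \ref{prop:odd} equals $\mathsf C(\gamma)$ for some $\gamma\in\HH^1(X,\mathcal Z^1)$. Let $b$ be the image of $\gamma$ under the map induced by $\mathcal Z^1[-1]\to\Omega^\bullet_X$. On $\mathbb P^1$, both maps
\[
\HH^2_{\dR}(\mathbb P^1)\longleftarrow\HH^1(\mathbb P^1,\mathcal Z^1)\xrightarrow{\ \mathsf C\ }\HH^1(\mathbb P^1,\Omega^1)
\]
are bijective, because $\OO_{\mathbb P^1}$ has no higher cohomology. So $b|_{\ell_i}$ vanishes if and only if $\beta|_{\ell_i}$ does, as required.
\end{proof}

\end{document}
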